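\documentclass[12pt]{amsart}
\usepackage[top=35truemm,bottom=35truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\oX}{\overline{X}}

\title[Short proofs of Durfee-type inequalities]{Short proofs of Durfee-type inequalities for complete intersection surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14J17, 32S25}
\thanks{{\bf Keywords:} Milnor fiber, signature, complete intersection, canonical cycle}

\begin{document}

\begin{abstract}
We give short proofs of Enokizono's signature inequality, with its equality case, for all isolated hypersurface surface singularities, and for isolated complete intersection surface singularities whose minimal resolution has few $(-2)$-curves.
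For the other complete intersections we prove it only up to an explicit error term.
That term is small enough to give Durfee's weak conjecture in every embedding dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,o)$ be an isolated complete intersection surface singularity over $\mathbb{C}$, of embedding dimension $n\ge 3$, multiplicity $e$ and geometric genus $p_g$.
Write $(\mu_+,\mu_0,\mu_-)$ for the indices of inertia of the intersection form on the second homology of its Milnor fiber.
The {\em Milnor number} is $\mu=\mu_++\mu_0+\mu_-$ and the {\em signature} is $\sigma=\mu_+-\mu_-$.
Let $\pi\colon\tX\to X$ be the minimal resolution and $E=E_1+\cdots+E_s$ its reduced exceptional divisor.
Durfee's weak conjecture \cite{Dur} is the inequality $\sigma\le 0$.
The main theorem of Enokizono's paper \cite{Eno2} asserts the sharper bound
\begin{equation}\label{target}
\sigma\le-\frac{8}{3n-5}p_g-s,
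\quad\text{that is,}\quad
\frac{12(n-1)}{3n-5}p_g\le\mu+1-\chi_{\mathrm{top}}(E),
\end{equation}
with equality exactly for rational double points.
Let $\nu$ be the number of $(-2)$-curves in $E$, and put
$$
\varepsilon:=\nu+1-\mu_0-\frac{n-3}{2n-4}\,e.
$$

\begin{thm}[Theorem~\ref{Signthm}]\label{signthm}
$(1)$ If $n=3$ or $\varepsilon\le 0$, then \eqref{target} holds, with equality exactly for rational double points.
This covers every $(X,o)$ with $\nu\le\mu_0$.

\smallskip\noindent
$(2)$ For every $(X,o)$ we have
$$
\sigma<-\frac{8}{3n-5}p_g-s+\frac{2n-4}{3n-5}\,\varepsilon
\quad\text{and}\quad
\sigma<-\frac{8}{3n-5}p_g-\frac{s}{3}.
$$
\end{thm}

This falls short of the full statement of \cite{Eno2}: {\em we do not prove \eqref{target} when $n\ge 4$ and $\varepsilon>0$.}
In that range we obtain the same coefficient of $p_g$, but only a part of the term $s$.
When $\varepsilon<0$, our bound is stronger than \eqref{target}.

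For hypersurfaces, the weak conjecture is a theorem of Koll\'ar and N\'emethi \cite{KoNe}, and \eqref{target} first appeared in \cite{Eno1}.
The coefficient $12(n-1)/(3n-5)$ is asymptotically attained by homogeneous singularities, as Kerner and N\'emethi showed \cite{KeNe}.
Recent work on Durfee's strong conjecture for hypersurfaces, due to Liu--Yau--Zhang, J.~Liu, Tang and Du, is described in \cite[\S1]{LYZ}.
It includes the inequality $6p_g\le\mu+1-e$ for $n=3$, which has no term $\chi_{\mathrm{top}}(E)$.
The arguments of \cite{Eno1} and \cite{Eno2} pass through slope inequalities for fibered surfaces, which we neither use nor prove.
One step in the arXiv version of \cite{Eno2} is incorrect; see Remark~\ref{gap}.

Theorem~\ref{signthm} comes from two independent estimates for the canonical cycle $K$ of $\tX$.

\begin{thm}[Theorems~\ref{Muthm} and~\ref{Hypthm}]\label{estimates}
Put $r=n-2$. Then
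$$
\mu+1>-\frac{r+1}{2r}K^2+s-\nu+\frac{r-1}{2r}\,e.
$$
If $n=3$ and $p_g>0$, then $-K^2<6p_g$.
\end{thm}

The first estimate combines the L\^e--Greuel formula with a bound for the colength of an ideal of maximal minors.
That bound is a characteristic zero counterpart of Hanes' inequality for Hilbert--Kunz multiplicities \cite[Theorem~2.4]{Han}.
We prove it with a filtration by rank one sheaves, a device familiar from Bogomolov's inequality and from local Chern classes (cf.\ \cite{Wah2}).
Polar intersections also occur in Du's approach to hypersurfaces; see \cite[\S1.2]{LYZ}.
The second estimate is a count of moduli in the manner of Enriques and Severi.
Bounding a family by an adjoint linear system is the classical argument for plane curves, as in Arbarello--Cornalba \cite{ArCo} and Zariski \cite{Zar}.

The colength bound occupies \S1.
The two estimates are proved in \S2 and \S3, and \S4 translates them into statements on the signature.

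\section{Ideals of maximal minors on a normal surface}

Let $(X,o)$ be a normal surface singularity with local ring $(R,\fm)$, and let $\rho\colon Y\to X$ be a resolution with reduced exceptional divisor $E_Y$.
A {\em cycle} is a divisor supported on $E_Y$.
On cycles, the form $\langle A,B\rangle:=-AB$ is positive definite, and we write $\|A\|^2=\langle A,A\rangle$.
A cycle $A$ is {\em anti-nef} if $\langle A,B\rangle\ge0$ for all effective cycles $B$.
Anti-nef cycles are effective.

The {\em cycle of} an $\fm$-primary ideal $I$ is the largest cycle $D$ with $I\cO_Y\subset\cO_Y(-D)$.
It is anti-nef, since $I$ generates $\cO_Y(-D)$ outside a finite set.
Let $Z$ be the cycle of $\fm$.
Since $d(t^zu)\wedge d(t^zv)$ is divisible by $t^{2z-1}$,
\begin{equation}\label{wedge}
\rho^*(dx\wedge dy)\ \text{ vanishes along }\ 2Z-E_Y\ \text{ for all }x,y\in\fm.
\end{equation}

\begin{lem}\label{minors}
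Suppose that the maximal minors of an $(r+1)\times r$ matrix over $R$ generate an $\fm$-primary ideal $J$, and let $D$ be the cycle of $J$.
Then
$$
2\dim_{\mathbb{C}}R/J\ge\Bigl(1+\frac1r\Bigr)\|D\|^2,
$$
and the inequality is strict if $J\cO_Y\ne\cO_Y(-D)$.
\end{lem}

\begin{proof}
As $R$ is Cohen--Macaulay of dimension $2$, the matrix and its signed minors give the Hilbert--Burch resolution $0\to R^r\to R^{r+1}\to R$ of $R/J$.
Its pull-back
$$
P=[\,\cO_Y^{r}\to\cO_Y^{r+1}\to\cO_Y\,],
$$
placed in degrees $-2,-1,0$, is exact off $E_Y$.
The cohomology sheaves of $P$ are $\cF/\cO_Y^r$ and $\cO_Y/J\cO_Y$, where $\cF$ is the kernel of the second map.

We compute the Euler characteristic of $R\rho_*P$ from the spectral sequence with $E_1^{p,q}=R^q\rho_*P^p$.
The row $q=0$ is the Hilbert--Burch complex and contributes $\dim R/J$.
The row $q=1$ consists of spaces of dimensions $rp_g$, $(r+1)p_g$, $p_g$ and contributes $0$.
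Hence
\begin{equation}\label{euler}
\dim R/J=\chi(\cO_Y/J\cO_Y)-\chi(\cF/\cO_Y^r).
\end{equation}
The first term exceeds $\chi(\cO_D)$ by the length of $\cO_Y(-D)/J\cO_Y$.

Let $\cF_i$ be the saturation in $\cF$ of the sum $\cO_Y^i$ of the first $i$ factors of $\cO_Y^r$.
Then $\cF_i/\cF_{i-1}$ is torsion-free of rank one, contains $\cO_Y$, and equals $\cO_Y$ off $E_Y$.
So its double dual is $\cO_Y(D_i)$ for an effective cycle $D_i$.
Outside a finite set the $\cF_i$ are subbundles of $\cO_Y^{r+1}$, and there the determinant of the triangular map $\cO_Y^r\to\cF$ generates $J\cO_Y$.
Thus $D=D_1+\cdots+D_r$.

The sheaves $\cF_i/\cO_Y^i$ filter $\cF/\cO_Y^r$, and the $i$-th quotient is a subsheaf of finite colength in $\cO_{D_i}(D_i)$.
By Riemann--Roch,
$$
2\chi(\cO_D)=\|D\|^2-K_YD,\qquad 2\chi(\cO_{D_i}(D_i))=-\|D_i\|^2-K_YD_i.
$$
The terms with $K_Y$ cancel in \eqref{euler}, and we get
$$
2\dim R/J\ge\|D\|^2+\sum_{i=1}^r\|D_i\|^2\ge\|D\|^2+\frac1r\|D\|^2
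$$
by the Cauchy--Schwarz inequality.
The first inequality is strict if $J\cO_Y\ne\cO_Y(-D)$.
\end{proof}

\section{A lower bound for the Milnor number}

We return to the notation of the Introduction and put $r=n-2$.

\begin{thm}\label{Muthm}
Every isolated complete intersection surface singularity satisfies
$$
\mu+1>\frac{r+1}{2r}\|K\|^2+s-\nu+\frac{r-1}{2r}\,e.
$$
\end{thm}

Write $X=\{h_1=\cdots=h_r=0\}\subset\mathbb{C}^n$.
Each $h_i$ has order at least $2$ at $o$.
Take a composite of blow-ups $\tau\colon Y\to\tX$ such that $\fm\cO_Y$ is invertible, with $Y=\tX$ if $\fm\cO_{\tX}$ is already invertible.
Write $\fm\cO_Y=\cO_Y(-Z')$, so that $e=\|Z'\|^2$.

Choose general linear coordinates $x_1,\dots,x_n$.
By Bertini's theorem, the curve $C=X\cap\{x_1=0\}$ is reduced, and the divisor of $x_1$ on $Y$ is $Z'+C'$, where $C'$ is smooth and meets $E_Y$ transversally at smooth points.
Let $J\subset\fm^r$ be the ideal of maximal minors of $(\partial h_i/\partial x_j)_{1\le i\le r,\,2\le j\le n}$.
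The L\^e--Greuel formula (\cite{Le}, \cite{Gre}) states that
\begin{equation}\label{LG}
\mu+\mu(C)=\dim R/J.
\end{equation}

Let $\omega$ be the residue of $dx_1\wedge\cdots\wedge dx_n/h_1\cdots h_r$.
It generates $\omega_X$, and its divisors on $\tX$ and $Y$ are the canonical cycles $K$ and $K_Y$.
Up to sign, $dx_1\wedge dx_j$ is $\omega$ times the minor which omits $x_j$.
Hence
\begin{equation}\label{Jomega}
J\omega=\sum_{j=2}^nR\,dx_1\wedge dx_j .
\end{equation}
Let $D'$ be the cycle of $J$ on $Y$.
Then $Z:=\tau_*Z'$ and $D:=\tau_*D'$ are the cycles of $\fm$ and $J$ on $\tX$.
By \eqref{wedge} and \eqref{Jomega},
\begin{equation}\label{Dbound}
D'+K_Y\ge 2Z'-E_Y,\qquad D+K\ge 2Z-E.
\end{equation}
Since $\tau^*\tau_*$ is an orthogonal projection, $\tau_*$ does not increase norms.
In particular $\|Z\|^2\le e$.
Equality forces $Z'=\tau^*Z$, so that $\fm\cO_{\tX}$ is invertible and $Y=\tX$.

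\begin{lem}\label{polar}
We have
$$
2(\mu+1)\ge\|D-Z\|^2+\frac1r\|D\|^2+e.
$$
The inequality is strict if $J\cO_Y\ne\cO_Y(-D')$.
\end{lem}

\begin{proof}
For every cycle $A$ on $Y$ we have $C'A=\langle Z',A\rangle$.
Thus $C$ has $b=\langle Z',E_Y\rangle$ branches.
The residue of $\omega/x_1$ generates $\omega_C$, and its polar divisor on the normalization $C'$ is $(Z'-K_Y)|_{C'}$.
Since $C$ is Gorenstein, this divisor has degree $2\delta(C)$.
Milnor's formula $\mu(C)=2\delta(C)-b+1$ (see \cite{BuGr}) and \eqref{Dbound} give
$$
\mu(C)-1=\langle Z',Z'-K_Y-E_Y\rangle\le\langle Z',D'-Z'\rangle .
$$
From \eqref{LG} and Lemma~\ref{minors} we obtain
$$
2(\mu+1)\ge\Bigl(1+\frac1r\Bigr)\|D'\|^2-2\langle Z',D'-Z'\rangle
=\|D'-Z'\|^2+\frac1r\|D'\|^2+e,
$$
strictly if $J\cO_Y\ne\cO_Y(-D')$.
Now apply $\tau_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Muthm}]
Put $L:=-K$ and $G:=D-Z-L$.
By minimality $L$ is anti-nef, and $\langle L,E_i\rangle=0$ only for the $\nu$ $(-2)$-curves.
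By \eqref{Dbound} we have $G\ge Z-E\ge0$.
Let $a$ be the number of the curves $E_i$ which do not occur in $G$.
Then
\begin{equation}\label{LGbound}
\langle L,G\rangle\ge s-\nu-a.
\end{equation}

Let $E_i$ be one of these $a$ curves.
Its coefficient in $Z$ and in $D+K=Z+G$ is $1$.
By \eqref{Jomega}, one of the forms
\begin{equation}\label{ratio}
dx_1\wedge dx_j=x_1\,dx_1\wedge d(x_j/x_1)
\end{equation}
vanishes to order exactly $1$ along $E_i$.
Then $x_j/x_1$ is non-constant on $E_i$.
So $\cO_{E_i}(-Z)$ has two independent sections, and $\langle Z,E_i\rangle\ge1$.
Moreover, as $J\subset\fm^r$, the coefficient of $E_i$ in $D+L=2D-Z-G$ is at least $2r-1$.
Since $Z$ and $D+L$ are anti-nef, it follows that
\begin{equation}\label{abound}
a\le\|Z\|^2\le e,\qquad\langle D+L,Z+G\rangle\ge\langle D+L,Z\rangle\ge(2r-1)a.
\end{equation}
We have $D-Z=L+G$ and $D-L=Z+G$.
Therefore Lemma~\ref{polar}, \eqref{LGbound} and \eqref{abound} yield
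\begin{align*}
2(\mu+1)-\Bigl(1+\frac1r\Bigr)\|L\|^2
&\ge2\langle L,G\rangle+\|G\|^2+\frac1r\langle D+L,Z+G\rangle+e\\
&\ge2(s-\nu)+\|G\|^2+e-\frac ar\\
&\ge2(s-\nu)+\Bigl(1-\frac1r\Bigr)e.
\end{align*}

Suppose that equality holds throughout.
Then $G=0$ and $s=a=\|Z\|^2=e\ge2$.
In particular $Y=\tX$, and two components of $E$ meet at some point $q$.
As $q\notin C'$, the functions $x_j/x_1$ are holomorphic at $q$, while $dx_1$ vanishes at $q$.
By \eqref{Jomega}, \eqref{ratio} and $D+K=Z$, the ideal $J$ does not generate $\cO_Y(-D)$ at $q$.
So the inequality of Lemma~\ref{polar} is strict, a contradiction.
\end{proof}

\section{Counting moduli of singular surfaces in $\mathbb{P}^3$}

For hypersurfaces, a different argument gives a bound in which the $(-2)$-curves play no role.

\begin{thm}\label{Hypthm}
If $n=3$ and $p_g>0$, then $-K^2<6p_g$.
\end{thm}

By finite determinacy and Bertini's theorem, for $d\gg0$ there is a surface $\oX\subset\mathbb{P}^3$ of degree $d$ whose only singularity is $(X,o)$.
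Let $\phi\colon S\to\oX\subset\mathbb{P}^3$ be its minimal resolution.
On any surface mapping to $\mathbb{P}^3$, we denote by $H$ the pull-back of a plane.
Then $K_S\sim(d-4)H+K$.
If $V\subset\mathbb{P}^3$ is a smooth surface of degree $d$, we have
\begin{equation}\label{compare}
\chi(\cO_S(kH))=\chi(\cO_V(k))-p_g\quad(k\in\mathbb{Z}),\qquad K_S^2=K_V^2+K^2.
\end{equation}
We take $d$ so large that $K_S^2>0$ and $K_SH>0$.
Then $S$ is of general type, and $\mathrm{Aut}(S)$ is finite.
Put
$$
N:=\dim|\cO_{\mathbb{P}^3}(d)|=\chi(\cO_V(d))=\chi(\cO_V(-4)),\qquad
\cN:=\phi^*T_{\mathbb{P}^3}/T_S .
$$

We use the following standard fact, which applies because $\phi$ is generically an immersion and $H^0(T_S)=0$.
The deformations of $\phi$ with varying source and fixed target $\mathbb{P}^3$ have a universal family $\phi_t\colon S_t\to\mathbb{P}^3$ over an analytic germ $(B,0)$, and
\begin{equation}\label{kuranishi}
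\dim B\ge h^0(\cN)-h^1(\cN).
\end{equation}
Indeed, $B$ is the germ at $\phi$ of the relative Douady space \cite{Pou} of maps from the fibers of the Kuranishi family of $S$ to $\mathbb{P}^3$.
Its tangent space is $H^0(\cN)$, and $H^1(\cN)$ is an obstruction space (\cite{Hor}, \cite[Theorem~3.4.8]{Ser}).

\begin{lem}\label{lower}
We have $\dim B\ge N-13p_g-2K^2$.
\end{lem}

\begin{proof}
The sheaf $\mathcal{H}om(\cN,\omega_S)$ is torsion-free and equals $\cO(-4)$ on $\oX\setminus\{o\}$.
Since $\oX$ is normal, it has no non-zero section.
So $H^2(\cN)=0$ by Serre duality, and \eqref{kuranishi} reads $\dim B\ge\chi(\cN)$.
The Euler sequence and $\chi(T_S)=2K_S^2-10\chi(\cO_S)$ give
$$
\chi(\cN)=4\chi(\cO_S(H))+9\chi(\cO_S)-2K_S^2 .
$$
For $V$ in place of $S$, this expression equals $\chi(\cO_V(d))=N$.
Now use \eqref{compare}.
\end{proof}

\begin{lem}\label{upper}
If $p_g>0$, then $\dim B<N-p_g$.
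\end{lem}

\begin{proof}
Give $B$ its reduced structure.
The image cycle $\oX_t:=\phi_{t*}S_t$ is a surface $\{F_t=0\}$ of degree $d$.
The map $\gamma\colon B\to|\cO_{\mathbb{P}^3}(d)|$, $t\mapsto\oX_t$, is holomorphic, because $\oX_t$ is the unique surface of degree $d$ through the images of $N$ general sections of the family.

We claim that $\gamma$ is finite near $0$.
If not, there is a non-constant arc through $0$ along which $\oX_t=\oX$.
Along it, $\phi_t$ is a resolution of $\oX$ with $K_{S_t}^2=K_S^2$, hence the minimal one.
So $S_t\simeq S$, and the family $S_t$ is trivial along the arc by the Fischer--Grauert theorem.
Thus $\phi_t=\phi\circ\alpha_t$ with $\alpha_t$ in the finite group $\mathrm{Aut}(S)$, and $\phi_t$ is constant by continuity.
This contradicts universality and proves the claim.

Hence we can fix a smooth point $t\in B$ near $0$, on a component of maximal dimension, at which $\gamma$ is an immersion.
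The surface $\oX_t$ has only isolated singularities, so it is normal and $\phi_t$ is a resolution.
It has a singular point $p$, because $\chi(\cO_{S_t})=\chi(\cO_S)<\chi(\cO_V)$.
Let $S'$ be the minimal resolution of $\oX_t$, and let $Z>0$ be the cycle on $S'$ of the maximal ideal of $p$.

A tangent vector to $B$ at $t$ is determined by the corresponding derivative
$$
\dot F\in H^0(\cO_{\oX_t}(d))=H^0(\omega_{\oX_t}(4)).
$$
Take affine coordinates $x_1,x_2,x_3$ on $\mathbb{P}^3$ and trivialize the family near a point of $S_t$.
Differentiating $F_t\circ\phi_t=0$, we get
$$
\dot F\circ\phi_t=-\sum_{j=1}^3\dot\phi_j\cdot\frac{\partial F_t}{\partial x_j}\circ\phi_t
$$
with holomorphic functions $\dot\phi_j$.
Let $\omega$ be the residue of $dx_1\wedge dx_2\wedge dx_3/F_t$, so that $(\partial F_t/\partial x_j)\,\omega=\pm dx_k\wedge dx_l$ for $\{j,k,l\}=\{1,2,3\}$.
Then, locally on $S_t$, the form $\dot F\omega$ is a combination of the $dx_k\wedge dx_l$ with holomorphic coefficients.
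So it is holomorphic on $S_t$, hence on $S'$, and it vanishes along $Z$ by \eqref{wedge}.
Therefore
$$
\dim B\le h^0(S',K_{S'}+4H-Z).
$$
The planes through $p$ cut out a subsystem of $|H-Z|$ without fixed components, so $4H-Z$ is nef and big.
By the Kawamata--Viehweg vanishing theorem and Riemann--Roch,
$$
h^0(S',K_{S'}+4H-Z)=\chi(\cO_{S'}(-4H))+\tfrac12(Z^2-K_{S'}Z).
$$
The last term is negative, as $S'$ is the minimal resolution.
Finally, $\chi(\cO(-4H))$ takes the same value on $S'$, $S_t$ and $S$, and this value is $N-p_g$ by \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Hypthm}]
Lemmas~\ref{lower} and~\ref{upper} give $N-13p_g-2K^2<N-p_g$.
\end{proof}

\section{Bounds for the signature of the Milnor fiber}

\begin{thm}\label{Signthm}
Let $(X,o)$ be an isolated complete intersection surface singularity, and put $\varepsilon=\nu+1-\mu_0-\frac{n-3}{2n-4}e$.

\smallskip\noindent
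$(1)$ If $n=3$ or $\varepsilon\le 0$, then \eqref{target} holds, with equality exactly for rational double points.
This covers every $(X,o)$ with $\nu\le\mu_0$.

\smallskip\noindent
$(2)$ In all cases,
$$
\sigma<-\frac{8}{3n-5}p_g-s+\frac{2n-4}{3n-5}\,\varepsilon
\quad\text{and}\quad
\sigma<-\frac{8}{3n-5}p_g-\frac{s}{3}.
$$
\end{thm}

\begin{proof}
We use the formulas of Laufer and Durfee (\cite{La}, \cite{Dur}; see \cite{Wah1} for complete intersections):
$$
\mu+1=12p_g+K^2+\chi_{\mathrm{top}}(E),\qquad
\chi_{\mathrm{top}}(E)=s+1-\mu_0,\qquad
2p_g=\mu_++\mu_0 .
$$
They give $\sigma=-8p_g-K^2-s$.
With $r=n-2$, each form of \eqref{target} therefore amounts to
\begin{equation}\label{Kform}
-K^2\le\frac{24r}{3r+1}\,p_g,
\end{equation}
whereas Theorem~\ref{Muthm} becomes
\begin{equation}\label{Kerror}
-K^2<\frac{24r}{3r+1}\,p_g+\frac{2r}{3r+1}\,\varepsilon .
\end{equation}
The latter is the first inequality of (2).

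If $p_g=0$, then $(X,o)$ is rational and Gorenstein, hence a rational double point.
In this case $K=0$ and \eqref{Kform} is an equality.
If $p_g>0$, then \eqref{Kform} holds strictly for $n=3$ by Theorem~\ref{Hypthm}, and for $\varepsilon\le0$ by \eqref{Kerror}.
For $n\ge4$ we have $e\ge2^r$ and $\frac{r-1}{2r}e\ge1$, so that $\varepsilon\le\nu-\mu_0$.
This proves (1).

The second inequality of (2) follows from (1) if $n=3$.
If $n\ge4$, it follows from the first, since $\varepsilon\le s$ and $(2n-4)/(3n-5)<2/3$.
\end{proof}

\begin{rem}\label{gap}
The argument in the arXiv version of \cite{Eno2} does not settle the case left open here.
In the notation of that paper, its \S2 derives and uses the identity
$$
(\widetilde{\Phi}^*E_\tau)^2=-d^{n-1}e\ell,
$$
where $d^{n-1}e=(2g-2)m$, $m$ is an arbitrary positive integer and $\ell$ is the length of a sheaf.
For the fibrations constructed in its \S3 and $m\gg0$, the divisor $\widetilde{\Phi}^*E_\tau$ is numerically equivalent to the pull-back of $mK$ modulo fibers.
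The identity then says that $mK^2=-(2g-2)\ell$.
Taking $m$ prime to $2g-2$, we find that $2g-2$ divides $K^2$.
This is impossible when $K\ne0$, because the fiber genus $g$ can be taken arbitrarily large for a fixed singularity.
We have not examined the journal version, and we know of no counterexample to \eqref{target}.
\end{rem}

\end{document}
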